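\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathpazo}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf Why Does Optimistic Multiplicative Weights Contract?\\
A One-Variable Proof of the Last-Iterate Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazarsfeld, Barakat, Piliouras, Varvitsiotis and Wibisono showed that, in a
zero-sum game with a unique and interior Nash equilibrium, Optimistic
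Multiplicative Weights Update (OMWU) contracts the KL divergence from
equilibrium at every step after the first. They deduced an explicit linear
last-iterate rate. We give a short, elementary proof of this theorem. The
decrease in KL over one step is the area under a scalar function. This
function has nearly constant slope, and skew-symmetry of the game ties its
height to that slope. The proof needs no dual space, no Hessian expansion and
no auxiliary algorithm. It also improves the constants and allows a larger
stepsize that does not depend on the dimension.
\end{abstract}

\section{Introduction}

In two-player zero-sum games, the iterates of Multiplicative Weights Update
move away from an interior equilibrium \citep{BP18}. Its optimistic variant
OMWU \citep{RS13,SALS15} counts the latest loss vector twice, and this reverses
the behavior. When the equilibrium is unique, the last iterate converges to it
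\citep{DP19}, and it does so at a linear rate \citep{WLZL21}. Any such rate
must depend on the game \citep{Cai24}.

For games whose equilibrium $w^\star$ is unique and interior, \citet{L26a}
described this dependence step by step. Their main theorem shows that
$\KL(w^\star,w_t)$ itself contracts, by a factor governed by the smallest
coordinate of the iterate $w_t$. It yields a linear rate without the
exponentially large prefactor of the earlier analysis.

Their proof passes to dual iterates and identifies KL with an energy function
on a suitable subspace. It expands the change in energy into a leading term and
six error terms. These are bounded using Hessian stability, dual local norms,
and an induction on second differences of the dual iterates. A later work
\citep{L26b} obtains dissipation for more general games and regularizers. It
also works in the dual space, where it couples the algorithm with an implicit
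method. Since the statement for OMWU involves only probability vectors and a
skew-symmetric matrix, we ask:
\begin{center}
\emph{Can the contraction of KL be read off directly from the OMWU update?}
\end{center}

\subsection{Our Contributions and Techniques}

We show that it can. Beyond calculus and linear algebra, our proofs use only
the Cauchy--Schwarz and Pinsker inequalities.

\paragraph{Dissipation from One Scalar Function.}
Join consecutive iterates by a path $w_s$, and let $h(s)$ be the loss of $w_s$
against the vector used in the update at time $t$. The decrease in KL at that
step is exactly $\eta\int_t^{t+1}h$, where $\eta$ is the stepsize.
Skew-symmetry gives the exact relation
\[
h(t-1)=2h(t).
\]
A single estimate on the slope of $h$ therefore bounds the decrease from both
sides (Lemma~\ref{lem:diss}). This reduction is the new step, and it replaces
both the energy expansion and the coupling. The slope estimate comes from an
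induction of a few lines (Proposition~\ref{prop:small}).

\paragraph{The Rate at Full Strength.}
Theorem~\ref{thm:main} implies both parts of the theorem of \citet{L26a}, for
every game, initialization and stepsize that it covers.
Table~\ref{tab} compares the constants. The passage from dissipation to a rate
follows their argument, and we prove it in full. Their matching lower bound
also follows in one paragraph (Theorem~\ref{thm:lower}).
Appendix~\ref{app:related} records the origins of the ideas we borrow.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
 & \citet{L26a} & This paper\\
\midrule
Largest stepsize & $1/(216\|A\|_2+36)$ & $1/(100\,a_{\max})$\\
One-step decrease in KL, in units of $\eta^2G_t^2$
 & in $[\frac1{20},\frac54]$
 & in $[\frac12-30\eps,\frac12+30\eps]\subseteq[\frac15,\frac45]$\\
Linear rate, in units of $\eta^2\sigma_{\min}^2$
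 & $\frac1{20}e^{-2\Lambda/\delta}$
 & $\frac15e^{-(1+2\eps^2)\Lambda/\delta}$\\
\bottomrule
\end{tabular}
\caption{\small Guarantees for OMWU, with $\eps=\eta a_{\max}$. The notation is
defined in Sections~\ref{sec:prelims} and~\ref{sec:path}.}
\label{tab}
\end{table}

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Zero-sum games.}
Fix $A\in\R^{m\times n}$ with $m,n\ge2$, and let
$a_{\max}=\max_{i,j}|A(i,j)|$. The game is $\min_p\max_q\ip{p}{Aq}$ over pairs
$w=(p,q)$ in the product of simplices $\calW=\Delta_m\times\Delta_n$. We split
each $f\in\R^{m+n}$ into blocks $f=(f^p,f^q)$, and we set
\[
J=\begin{pmatrix}0&A\\-A^\top&0\end{pmatrix}=-J^\top .
\]
Throughout, $w^\star=(p^\star,q^\star)$ is a Nash equilibrium that is
\emph{interior}, meaning that all its coordinates are positive. Every action is
then a best response, so all entries of $Aq^\star$ and $A^\top p^\star$ equal
the value of the game. Hence
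\begin{equation}
\ip{Jw}{w^\star}=\ip{p^\star}{Aq}-\ip{p}{Aq^\star}=0
\qquad\text{for all }w\in\calW.
\label{eq:nash}
\end{equation}
We measure distance to equilibrium by
$\KL(w^\star,w)=\sum_i w^\star(i)\log\frac{w^\star(i)}{w(i)}
=\KL(p^\star,p)+\KL(q^\star,q)$.

\paragraph{The algorithm.}
OMWU starts from any interior $w_0\in\calW$, with $w_{-1}=w_0$. For integers
$t\ge0$, define
\[
g_t=Jw_t,\qquad e_t=J(w_t-w_{t-1}),\qquad u_t=g_t+e_t=J(2w_t-w_{t-1}).
\]
Thus $g_t$ is the loss vector and $e_t$ is the optimistic correction. The
update is
\begin{equation}
w_{t+1}(i)\propto w_t(i)\exp(-\eta u_t(i)),
\tag{OMWU}
\end{equation}
where each block is normalized separately. We assume the following throughout.

\begin{ass}[Stepsize]
\label{ass:step}
$\eta>0$ and $\eps:=\eta a_{\max}\le\frac1{100}$.
\end{ass}

\paragraph{Parameters of the rate.}
Let $\delta=\min_i w^\star(i)$ and $\Lambda=\sum_i w^\star(i)\log(1/w_0(i))$.
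Write $p_{t,\min}$, $q_{t,\min}$ and $w_{t,\min}$ for the smallest coordinates
of $p_t$, $q_t$ and $w_t$. Let $\mathcal V$ be the space of vectors whose two
blocks each sum to zero. The orthogonal projection $\Pi$ onto $\mathcal V$
subtracts from each block its average. Define
\[
\sigma_{\min}=\min\{\|\Pi Jv\|_2 : v\in\mathcal V,\ \|v\|_2=1\}.
\]

\section{OMWU as a Piecewise Replicator Path}
\label{sec:path}

\paragraph{Interpolation.}
We extend the iterates to real times by performing each update gradually:
\[
w_s(i)\propto w_t(i)\exp\big(-\eta(s-t)u_t(i)\big)
\qquad\text{for }s\in[t,t+1].
\]
From now on $t$ and $k$ are nonnegative integers, $s$ is a nonnegative real,
and $D_s=\KL(w^\star,w_s)$.

\paragraph{Variances along the path.}
For $f,v\in\R^{m+n}$, let
\[
\ip{f}{v}_s=\Cov_{p_s}(f^p,v^p)+\Cov_{q_s}(f^q,v^q),\qquad
\|f\|_s=\sqrt{\ip{f}{f}_s},\qquad
\|f\|=\sqrt2\,\|f\|_\infty .
\]
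The form $\ip{\cdot}{\cdot}_s$ is positive semidefinite, so the
Cauchy--Schwarz and triangle inequalities apply to it. Each of the two
variances is at most $\|f\|_\infty^2$, so $\|f\|_s\le\|f\|$ for every $s$.
Progress will be measured by
\[
G_t^2=\|g_t\|_t^2=\Var_{p_t}(Aq_t)+\Var_{q_t}(A^\top p_t),
\]
which is the dissipation term of \citet{L26a}. We need two standard facts about
the path, proved in Appendix~\ref{app:diss}.

\begin{prop}[Calculus along the path]
\label{prop:path}
Let $t\ge0$ and $f\in\R^{m+n}$.
\begin{enumerate}
\item[(i)] For $s\in(t,t+1)$, we have
$\frac{d}{ds}\ip{f}{w_s}=-\eta\ip{f}{u_t}_s$ and
$\frac{d}{ds}D_s=-\eta\ip{u_t}{w_s}$.
\item[(ii)] For $|s-t|\le1$, every ratio $w_s(i)/w_t(i)$ lies in
$[e^{-6\eps},e^{6\eps}]$, and
\[
(1-4\eps)\|f\|_t\le\|f\|_s\le(1+4\eps)\|f\|_t .
\]
\end{enumerate}
\end{prop}

\section{Tight Bounds on KL Dissipation}

\subsection{One-Step Change in KL}

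\begin{lem}[Dissipation]
\label{lem:diss}
The first step satisfies $0\le D_1-D_0\le\eta^2G_0^2$. For every $t\ge1$,
\[
\big(\tfrac12-30\eps\big)\,\eta^2G_t^2
\;\le\; D_t-D_{t+1}\;\le\;
\big(\tfrac12+30\eps\big)\,\eta^2G_t^2 .
\]
\end{lem}

Under Assumption~\ref{ass:step}, both constants lie in $[\frac15,\frac45]$. As
$\eta\to0$ they tend to $\frac12$, which is thus the exact leading constant.

\subsection{Proof Overview of Lemma~\ref{lem:diss}}

The complete proof is in Appendix~\ref{app:diss}.

\paragraph{The area of a triangle.}
Fix $t\ge1$ and let $h(s)=\ip{u_t}{w_s}$. Since $u_t$ is $J$ applied to
$2w_t-w_{t-1}$, it is orthogonal to that vector. This says that
$h(t-1)=2h(t)$. If $h$ had constant slope $-c$, its values at $t-1$, $t$ and
$t+1$ would have to be $2c$, $c$ and $0$. By Proposition~\ref{prop:path}(i), KL
would then drop by $\eta\int_t^{t+1}h=\eta c/2$.

\paragraph{Controlling the slope.}
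The true slope is $-\eta\ip{u_t}{u_{t-1}}_s$ on $(t-1,t)$ and
$-\eta\ip{u_t}{u_t}_s$ on $(t,t+1)$. Both are close to $-\eta G_t^2$ provided
the optimistic corrections are small compared with $G_t$. The first correction
is zero, and this smallness is inherited from one step to the next.

\begin{prop}[The correction stays small]
\label{prop:small}
For every $t\ge0$:
\begin{enumerate}
\item[(a)] $\|e_t\|\le2\eps G_t$;
\item[(b)] $(1-6\eps)G_t\le\|u_t\|_s\le(1+6\eps)G_t$ whenever $|s-t|\le1$;
\item[(c)] $G_{t+1}\ge\frac34G_t$.
\end{enumerate}
\end{prop}

Some use of the history is unavoidable. If the equilibrium is unique and we
allowed $w_t=w^\star\ne w_{t-1}$, the next update would leave $w^\star$ and KL
would increase.

\subsection{Linear Last-Iterate Convergence Rate}

To obtain a rate we compare $G_t^2$ with $D_t$. The following inequalities are
due to \citet[Appendix G.4]{L26a}. We prove them, and the theorem, in
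Appendix~\ref{app:rate}.

\begin{prop}[Variance versus KL]
\label{prop:dom}
For every $t\ge0$,
\[
\sigma_{\min}^2\,p_{t,\min}\,q_{t,\min}\,D_t\;\le\;G_t^2\;\le\;2a_{\max}^2D_t .
\]
If $w^\star$ is the only equilibrium, then $\sigma_{\min}>0$.
\end{prop}

\begin{thm}[Last-iterate rate in KL]
\label{thm:main}
Let $A$ have a unique and interior Nash equilibrium $w^\star$. Run OMWU from
any interior $w_0$ under Assumption~\ref{ass:step}, and let $\rho=1+2\eps^2$.
Then $\sigma_{\min}>0$, and for every $t\ge1$:
\begin{align*}
\text{(1)}\quad \KL(w^\star,w_{t+1})
&\le\KL(w^\star,w_t)\,
\big(1-\tfrac15\eta^2\sigma_{\min}^2\,p_{t,\min}\,q_{t,\min}\big),\\
\text{(2)}\quad \KL(w^\star,w_{t+1})
&\le\rho\,\KL(w^\star,w_0)\,
\exp\big(-\tfrac15\eta^2\sigma_{\min}^2\,e^{-\rho\Lambda/\delta}\,t\big).
\end{align*}
\end{thm}

\begin{rem}[Recovering the original theorem]
\citet[Section 4.3]{L26a} assume $\eta\le1/(216\|A\|_2+36)$ and conclude, for
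all $t\ge1$, that
\[
D_{t+1}\le D_t\big(1-\tfrac1{20}\eta^2\sigma_{\min}^2w_{t,\min}^2\big)
\quad\text{and}\quad
D_{t+1}\le2D_0\exp\big(-\tfrac1{20}\eta^2\sigma_{\min}^2
e^{-2\Lambda/\delta}\,t\big).
\]
Since $a_{\max}\le\|A\|_2$, their stepsizes satisfy Assumption~\ref{ass:step}.
Both conclusions then follow from Theorem~\ref{thm:main}, because
$p_{t,\min}q_{t,\min}\ge w_{t,\min}^2$ and $\rho\le2$.
\end{rem}

\begin{rem}[The exponent]
The last step of the original proof establishes
$w_{t,\min}\ge e^{-2\Lambda/\delta}$ and then uses this value as a bound on
$w_{t,\min}^2$. Squaring it would give only $e^{-4\Lambda/\delta}$. We bound
the product $p_{t,\min}q_{t,\min}$ directly, which confirms the stated exponent
and nearly halves it.
\end{rem}

\paragraph{Matching Lower Bound.}
The other side of Lemma~\ref{lem:diss} recovers the lower bound of
\citet{L26a}, with their constant $40$ replaced by $1$. The proof is in
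Appendix~\ref{app:lower}.

\begin{thm}[Lower bound in KL]
\label{thm:lower}
Let $T\ge3$ and $\delta=1/T$. There is a game $A\in[-1,1]^{2\times2}$ with
unique equilibrium $p^\star=q^\star=(1-\delta,\delta)$, and a set of
initializations of positive measure, each with $\KL(w^\star,w_0)\le6$, from
which OMWU under Assumption~\ref{ass:step} satisfies
\[
\KL(w^\star,w_t)\ge\KL(w^\star,w_0)\exp\big(-\eta^2e^{-1/\delta}\,t\big)
\qquad\text{for all }t\le T.
\]
\end{thm}

\section{Conclusion}

The contraction of KL under OMWU follows from one orthogonality relation and
the fact that the optimistic correction stays small relative to the standard
deviation of the losses. We have not tried to find the largest stepsize for
which KL is monotone. We also do not address the separate best-iterate results
of \citet{L26a}, or the harmonic games of \citet{L26b}, where skew-symmetry is
not available.

\begin{thebibliography}{99}\small

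\bibitem[arXiv:2512.24818(2025)]{Pref25}
Unregularized linear convergence in zero-sum game from preference feedback
(2025). arXiv:2512.24818.

\bibitem[Bailey and Piliouras(2018)]{BP18}
Bailey, J.~P. and Piliouras, G. (2018). Multiplicative weights update in
zero-sum games. \emph{EC}.

\bibitem[Cai et~al.(2024)]{Cai24}
Cai, Y., Farina, G., Grand-Cl\'ement, J., Kroer, C., Lee, C.-W., Luo, H., and
Zheng, W. (2024). Fast last-iterate convergence of learning in games requires
forgetful algorithms. \emph{NeurIPS}.

\bibitem[Dagan et~al.(2026)]{DEEK26}
Dagan, Y., Eisen, N., Erez, L., and Koren, T. (2026). Optimistic Hedge in
general-sum games: Fundamental limits and regret bounds via temporal
approximation. arXiv:2611.07078.

\bibitem[Daskalakis et~al.(2021)]{DFG21}
Daskalakis, C., Fishelson, M., and Golowich, N. (2021). Near-optimal no-regret
learning in general games. \emph{NeurIPS}.

\bibitem[Daskalakis and Panageas(2019)]{DP19}
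Daskalakis, C. and Panageas, I. (2019). Last-iterate convergence: Zero-sum
games and constrained min-max optimization. \emph{ITCS}.

\bibitem[Hadiji and Sachs(2026)]{HS26}
Hadiji, H. and Sachs, S. (2026). Stability and convergence of optimistic
exponential weights with asymmetric step sizes in bimatrix games.
arXiv:2607.07517.

\bibitem[Hofbauer and Sigmund(1998)]{HS98}
Hofbauer, J. and Sigmund, K. (1998). \emph{Evolutionary Games and Population
Dynamics}. Cambridge University Press.

\bibitem[Lazarsfeld et~al.(2026a)]{L26a}
Lazarsfeld, J., Barakat, A., Piliouras, G., Varvitsiotis, A., and Wibisono, A.
(2026a). When and why is optimistic multiplicative weights slow? The geometry
of energy dissipation. arXiv:2605.13242.

\bibitem[Lazarsfeld et~al.(2026b)]{L26b}
Lazarsfeld, J., Barakat, A., Abernethy, J., Muthukumar, V., Piliouras, G.,
Wibisono, A., and Ziani, J. (2026b). Linear last-iterate convergence rates for
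optimistic learning in harmonic games. arXiv:2610.18560.

\bibitem[Malitsky(2015)]{M15}
Malitsky, Y. (2015). Projected reflected gradient methods for monotone
variational inequalities. \emph{SIAM Journal on Optimization}, 25(1):502--520.

\bibitem[Mokhtari et~al.(2020)]{MOP20}
Mokhtari, A., Ozdaglar, A., and Pattathil, S. (2020). A unified analysis of
extra-gradient and optimistic gradient methods for saddle point problems:
Proximal point approach. \emph{AISTATS}.

\bibitem[Orabona(2026)]{O26}
Orabona, F. (2026). Last-iterate convergence of optimistic multiplicative
weight update. arXiv:2606.11773.

\bibitem[Price(1970)]{P70}
Price, G.~R. (1970). Selection and covariance. \emph{Nature}, 227:520--521.

\bibitem[Rakhlin and Sridharan(2013)]{RS13}
Rakhlin, A. and Sridharan, K. (2013). Optimization, learning, and games with
predictable sequences. \emph{NeurIPS}.

\bibitem[Syrgkanis et~al.(2015)]{SALS15}
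Syrgkanis, V., Agarwal, A., Luo, H., and Schapire, R.~E. (2015). Fast
convergence of regularized learning in games. \emph{NeurIPS}.

\bibitem[Wei et~al.(2021)]{WLZL21}
Wei, C.-Y., Lee, C.-W., Zhang, M., and Luo, H. (2021). Linear last-iterate
convergence in constrained saddle-point optimization. \emph{ICLR}.

\end{thebibliography}

\appendix

\section{Other Related Work}
\label{app:related}

\paragraph{Ideas taken from the original proof.}
The plan of proving dissipation in terms of $G_t^2$ and then comparing $G_t^2$
with KL belongs to \citet{L26a}. So do the proof of
Proposition~\ref{prop:dom} and the instance in Theorem~\ref{thm:lower}.
Proposition~\ref{prop:small} takes the place of their stability induction,
with a different invariant. The bound on coordinates by cross-entropy goes back
to \citet[Lemma 19]{WLZL21}.

\paragraph{Variance estimates and interpolation.}
The derivatives in Proposition~\ref{prop:path}(i) are classical for replicator
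dynamics \citep{P70,HS98}. Comparing variances under multiplicatively close
distributions, as in part (ii), is a tool of \citet{DFG21}. It is also the
primal form of the Hessian stability used by \citet{L26a}. In their work on
regret, \citet{DEEK26} interpolate between rounds by exponential tilting. They
also bound the movement of one player's losses by the standard deviation of the
other's, and \eqref{eq:feedback} below is an estimate of that kind.

\paragraph{Views of optimism.}
Evaluating the operator at $2w_t-w_{t-1}$ is the idea of the reflected gradient
method \citep{M15}. The near-vanishing of $h(t+1)$ is a scalar version of the
principle that optimism approximates the proximal point method \citep{MOP20},
which also underlies the coupling of \citet{L26b}.

\paragraph{Other last-iterate results.}
\citet{O26} proves asymptotic convergence of OMWU for convex-concave problems.
\citet{HS26} study convergence and local stability under unequal stepsizes.
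Linear convergence for preference games with a full-support equilibrium is
studied in \citet{Pref25}.

\section{Details on KL Dissipation}
\label{app:diss}

\subsection{Proof of Proposition~\ref{prop:path}}

For $s\in(t,t+1)$, differentiating the definition of the path gives
\begin{equation}
\tfrac{d}{ds}\log p_s(i)=-\eta\big(u_t^p(i)-\ip{u_t^p}{p_s}\big),
\label{eq:rep}
\end{equation}
and likewise for $q_s$. Multiplying by $w_s(i)f(i)$ and summing over both
blocks gives the first formula of (i). Multiplying by $-w^\star(i)$ instead
gives $\frac{d}{ds}D_s=\eta\ip{u_t}{w^\star-w_s}$. This is the second formula,
since $\ip{u_t}{w^\star}=0$ by \eqref{eq:nash}.

Every $u_k$ satisfies $\|u_k\|_\infty\le3a_{\max}$. By \eqref{eq:rep}, each
$\log w_s(i)$ is therefore $6\eps$-Lipschitz on $[0,\infty)$, which gives the
ratio bound in (ii). Since
\begin{equation}
\Var_p(x)=\min_{c\in\R}\sum_i p(i)\,(x(i)-c)^2,
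\label{eq:var}
\end{equation}
the ratio bound implies $e^{-3\eps}\|f\|_t\le\|f\|_s\le e^{3\eps}\|f\|_t$.
Finally, $1-4\eps\le e^{-3\eps}$ and $e^{3\eps}\le1+4\eps$ for
$\eps\le\frac1{100}$. \qed

\subsection{Proof of Proposition~\ref{prop:small}}

Claim (a) holds at $t=0$, because $e_0=0$. Assume that (a) holds at $t$. We
prove (b) and (c) at $t$, and (a) at $t+1$.

For $|s-t|\le1$, Proposition~\ref{prop:path}(ii) puts $\|g_t\|_s$ within
$4\eps G_t$ of $G_t$, and $\|e_t\|_s\le\|e_t\|\le2\eps G_t$. As $u_t=g_t+e_t$,
this gives (b).

Each row $r$ of $J$ vanishes on one block, so $\|r\|_s\le a_{\max}$. By
Proposition~\ref{prop:path}(i), the corresponding coordinate of $e_{t+1}$ is
$\ip{r}{w_{t+1}-w_t}=-\eta\int_t^{t+1}\ip{r}{u_t}_s\,ds$. Cauchy--Schwarz and
(b) now give
\begin{equation}
\|e_{t+1}\|\le\sqrt2\,\eps(1+6\eps)G_t\le\tfrac32\eps G_t ,
\label{eq:feedback}
\end{equation}
where we used $2(1.06)^2<\frac94$. Since $g_{t+1}=g_t+e_{t+1}$, it follows that
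\[
G_{t+1}\ge\|g_t\|_{t+1}-\|e_{t+1}\|
\ge\big(1-4\eps-\tfrac32\eps\big)G_t\ge\tfrac34G_t .
\]
This is (c). Substituting it into \eqref{eq:feedback} gives (a) at $t+1$. \qed

\subsection{Proof of Lemma~\ref{lem:diss}}

Fix $t\ge0$ and let $h(s)=\ip{u_t}{w_s}$, a continuous and piecewise smooth
function. By Proposition~\ref{prop:path}(i),
\begin{equation}
D_t-D_{t+1}=\eta\int_t^{t+1}h(s)\,ds,
\qquad\text{and}\qquad
-h'(s)=\eta\ip{u_t}{u_k}_s\ \text{ for } s\in(k,k+1).
\label{eq:h}
\end{equation}

\paragraph{1. The slope.}
Let $t\ge1$. By Proposition~\ref{prop:small}(a) and (c),
\[
\|u_t-u_{t-1}\|=\|2e_t-e_{t-1}\|\le4\eps G_t+2\eps G_{t-1}\le7\eps G_t .
\]
Let $k\in\{t-1,t\}$ and $|s-t|\le1$, and write
$\ip{u_t}{u_k}_s=\|u_t\|_s^2+\ip{u_t}{u_k-u_t}_s$. By Cauchy--Schwarz and
Proposition~\ref{prop:small}(b),
\[
\big|\ip{u_t}{u_k}_s-G_t^2\big|
\le\big((1+6\eps)^2-1+7\eps(1+6\eps)\big)G_t^2
=(19\eps+78\eps^2)G_t^2\le20\eps G_t^2 .
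\]
So on both $(t-1,t)$ and $(t,t+1)$ we have $\alpha\le-h'\le\beta$, where
$\alpha=(1-20\eps)\eta G_t^2$ and $\beta=(1+20\eps)\eta G_t^2$.

\paragraph{2. The height and the area.}
By skew-symmetry of $J$,
\[
2h(t)-h(t-1)=\ip{J(2w_t-w_{t-1})}{2w_t-w_{t-1}}=0 .
\]
Hence $h(t)=h(t-1)-h(t)$, and this lies in $[\alpha,\beta]$ by Step 1. Using
Step 1 again, $\alpha-\beta x\le h(t+x)\le\beta-\alpha x$ for $x\in[0,1]$.
Integrating over $x$ gives
\[
\big(\tfrac12-30\eps\big)\eta G_t^2=\alpha-\tfrac\beta2
\;\le\;\int_t^{t+1}h(s)\,ds\;\le\;
\beta-\tfrac\alpha2=\big(\tfrac12+30\eps\big)\eta G_t^2 .
\]
By \eqref{eq:h}, this proves the lemma for $t\ge1$.

\paragraph{3. The first step.}
For $t=0$ we have $h(0)=\ip{Jw_0}{w_0}=0$. On $(0,1)$,
Proposition~\ref{prop:small}(b) gives
$-h'(s)=\eta\|u_0\|_s^2\in[0,2\eta G_0^2]$. Thus
$0\le-h(s)\le2\eta G_0^2\,s$, and \eqref{eq:h} gives
$0\le D_1-D_0\le\eta^2G_0^2$. \qed

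\section{Details on the Last-Iterate Convergence Rate}
\label{app:rate}

\subsection{Proof of Proposition~\ref{prop:dom}}

Drop the index $t$. Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the usual $\ell_1$
and $\ell_2$ norms. Let $y=q-q^\star$. Since $Aq^\star$ is a constant vector,
$\Var_p(Aq)=\Var_p(Ay)$. Pinsker's inequality,
$\|y\|_1^2\le2\KL(q^\star,q)$, gives
\[
\Var_p(Ay)\le\|Ay\|_\infty^2\le a_{\max}^2\|y\|_1^2
\le2a_{\max}^2\KL(q^\star,q).
\]
In the other direction, $\log x\le x-1$ gives
$\KL(q^\star,q)\le\sum_j y(j)^2/q(j)\le\|y\|_2^2/q_{\min}$. The vector
$v=(0,y)$ lies in $\mathcal V$, and $Jv=(Ay,0)$. So by \eqref{eq:var},
\[
\Var_p(Ay)\ge p_{\min}\|\Pi Jv\|_2^2
\ge\sigma_{\min}^2\,p_{\min}\|y\|_2^2
\ge\sigma_{\min}^2\,p_{\min}\,q_{\min}\KL(q^\star,q).
\]
The same bounds hold with the players exchanged, and adding them proves both
inequalities.

Suppose $\sigma_{\min}=0$. Then some nonzero $v\in\mathcal V$ has $Jv$ constant
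on each block. For small $c>0$, the point $w=w^\star+cv$ lies in $\calW$, and
$Jw$ is constant on each block. Both players are indifferent among their
actions at $w$, so $w$ is a second equilibrium. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $t\ge1$, Lemma~\ref{lem:diss} gives $D_{t+1}\le D_t-\frac15\eta^2G_t^2$.
Proposition~\ref{prop:dom} then yields Part (1) and $\sigma_{\min}>0$.

The same two results give $D_1\le D_0+\eta^2G_0^2\le\rho D_0$. Hence
$D_t\le\rho D_0$ for every $t$. Let
$H=\sum_i w^\star(i)\log(1/w^\star(i))\ge0$, so that $\Lambda=D_0+H$. All terms
of the sum below are nonnegative. Keeping only the term of the smallest
coordinate of $w_t$ in each block, we get
\[
\delta\log\frac1{p_{t,\min}\,q_{t,\min}}
\le\sum_i w^\star(i)\log\frac1{w_t(i)}=D_t+H\le\rho\Lambda .
\]
Thus $p_{t,\min}q_{t,\min}\ge e^{-\rho\Lambda/\delta}$ for every $t$. Apply
Part (1) at times $1,\dots,t$, and use $1-x\le e^{-x}$ and $D_1\le\rho D_0$.
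This gives Part (2). \qed

\section{Details on the Lower Bound}
\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A=bb^\top$ with $b=(\delta,\delta-1)$. Then
$\ip{p}{Aq}=(\delta-p(2))(\delta-q(2))$, whose only saddle point is
$p(2)=q(2)=\delta$. Take any $p_0(2),q_0(2)\in[e^{-3T},e^{-2T}]$. As
$p_0(1)\ge1-\delta$, we have $\KL(p^\star,p_0)\le\delta\log(1/p_0(2))\le3$. The
same holds for $q_0$, so $D_0\le6$.

By Proposition~\ref{prop:path}(ii), a coordinate grows by a factor of at most
$e$ in one step. Hence $p_t(2),q_t(2)\le e^{-T}=e^{-1/\delta}$ for $t\le T$.
The two entries of $Aq$ differ by $\delta-q(2)$, so Pinsker's inequality gives
\[
\Var_p(Aq)=p(1)\,p(2)\,(\delta-q(2))^2\le\tfrac12\,p(2)\KL(q^\star,q),
\]
and symmetrically for the other player. Therefore
$G_t^2\le\frac12e^{-1/\delta}D_t$ for $t\le T$. Put $x=\eta^2e^{-1/\delta}$.
Since $a_{\max}\ge\frac49$, Assumption~\ref{ass:step} gives $x\le1$. By
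Lemma~\ref{lem:diss}, $D_{t+1}\ge(1-x/2)D_t\ge e^{-x}D_t$ for $0\le t<T$.
Multiplying these inequalities proves the theorem.
\end{proof}

\end{document}
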